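\documentclass[11pt, letterpaper, leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{question}{Question}[section]
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}

\begin{document}
\title[Sharp comparison of two harmonic measures]{Sharp comparison of two harmonic measures on simply connected domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\psi$ map the unit disk conformally onto a domain $D$, with $\psi(0)=0$. Betsakos asked when the harmonic measure $\hat\omega_D(R)$ of the circle $\{|z|=R\}$ is at most a constant times the harmonic measure $\omega_D(R)$ of $\partial D\cap\{|z|\ge R\}$. Karafyllia gave sufficient conditions and found the best constant, $2$, for starlike domains. Put $\beta=\frac2\pi\sup|\arg(z\psi'/\psi)|$. We prove that such an inequality holds uniformly in $R$ and in the pole if and only if $\beta<2$, and that for each domain with $1\le\beta<2$ the least constant is exactly $2/(2-\beta)$. For the pole at the origin we find the optimal bound in terms of $\beta$ in the whole range $0<\beta<2$. We also show that at the origin the constant $2$ is valid for all spirallike domains.
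\end{abstract}

\maketitle

\section{Introduction}\label{s1}

This paper concerns a question of Betsakos on the comparison of two harmonic measures. Throughout, $D\ne\C$ is a simply connected domain with $0\in D$. Let $W_t$ be a Brownian motion started at $a\in D$ and let $\tau_D$ be its exit time from $D$. For $R>0$, put
\[
\omega_D(a,R)=\mathbb P_a\big(|W_{\tau_D}|\ge R\big),\qquad
\hat\omega_D(a,R)=\mathbb P_a\Big(\max_{t\le\tau_D}|W_t|\ge R\Big).
\]
The first quantity is the harmonic measure of $\partial D\cap\{|z|\ge R\}$ in $D$. For $R>|a|$, the second is the harmonic measure of $\{|z|=R\}$ in $D\cap\{|z|<R\}$. When $a=0$ we write $\omega_D(R)$ and $\hat\omega_D(R)$. In \cite{Kar}, $\hat\omega_D$ is defined with $D\cap\{|z|=R\}$ in place of the whole circle. That function is no larger than ours and differs from it for at most countably many $R$. Since our functions are left continuous, this does not affect any statement below.

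Both functions measure the size of $D$. For instance, Poggi-Corradini \cite{PC} showed that either one decides which Hardy spaces contain the Riemann map of $D$. Clearly $\omega_D\le\hat\omega_D$, and Betsakos \cite[p.\ 788]{Bet} asked about the converse.

\begin{question}\label{q}
For which classes of domains is there a constant $C$ such that $\hat\omega_D(R)\le C\omega_D(R)$ for all $R>0$?
\end{question}

Karafyllia \cite{Kar} constructed simply connected domains for which no constant works. She then considered three conditions, each required for all $R$:
\begin{enumerate}[(1)]
\item each arc of $D\cap\{|z|=R\}$ stays within a fixed hyperbolic distance $c$ of the geodesic with the same endpoints;
\item each prime end in $\{|z|<R\}$ can be reached from $0$ inside $D\cap\{|z|<R\}$;
\item the geodesics in (1) lie in $\{|z|\le R\}$.
\end{enumerate}
She proved that (1) and (2) give a constant depending on $c$, and that (2) and (3) give the constant $2$. Starlike domains satisfy (2) and (3), and she showed that $2$ is optimal for them. Her argument bounds $\omega_D(z,|z|)$ from below, and so (see Lemma \ref{point}) it yields the stronger inequality
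\begin{equation}\label{all}
\hat\omega_D(a,R)\le C\,\omega_D(a,R)\qquad\text{for all }a\in D\text{ and }R>|a|.
\end{equation}
Boudabra, Buttigieg and Markowsky \cite[Section 3]{BBM} stated the starlike case for arbitrary poles. They proved it by reflecting Brownian motion in logarithmic coordinates, where it extends to domains invariant under translation to the left.

We replace these sufficient conditions by a necessary and sufficient one, and we find the best constants. Let $\psi$ map $\D$ conformally onto $D$ with $\psi(0)=0$, and set
\[
\beta(D)=\frac2\pi\sup_{z\in\D}\Big|\arg\frac{z\psi'(z)}{\psi(z)}\Big|\in[0,+\infty],
\]
where the argument is the continuous branch vanishing at $0$. Thus $D$ is starlike exactly when $\beta(D)\le1$. The domains with $\beta(D)<1$ are the strongly starlike ones \cite{BK}, and they are bounded. A related generalization of starlikeness was studied by FitzGerald \cite{Fi}.

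\begin{theorem}\label{t1}
Inequality \eqref{all} holds for some $C$ if and only if $\beta(D)<2$. More precisely, for $1\le\beta<2$ the following are equivalent:
\begin{enumerate}[\rm(i)]
\item Inequality \eqref{all} holds with $C=2/(2-\beta)$.
\item $\beta(D)\le\beta$.
\item Every $z_0\notin D$ is the initial point of a curve $z_0e^{t+i\phi(t)}$, $t\ge0$, in $\C\setminus D$, where $\phi$ is real and Lipschitz with constant $\tan\frac{\pi(\beta-1)}2$.
\end{enumerate}
Consequently, every domain with $1\le\beta(D)<2$ satisfies
\[
\sup_{a,R}\frac{\hat\omega_D(a,R)}{\omega_D(a,R)}=\frac2{2-\beta(D)},
\]
the supremum being over the pairs with $R>|a|$ and $\hat\omega_D(a,R)>0$.
\end{theorem}

In particular, Conditions (1) and (2) force $\beta(D)<2$, and Conditions (2) and (3) hold only for starlike domains. The theorem covers strictly more. For example, let $D$ be the complement of a curve $e^{t+i\phi(t)}$, $t\ge0$, with $\phi$ Lipschitz and nonconstant and $\phi(0)=0$. Then $1<\beta(D)<2$, while Condition (1) fails because $\omega_D(-R,R)\to1$ as $R\downarrow1$.

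Question \ref{q} has its pole at the origin, and there the constant can be lowered. For $0<\beta<2$ define
\[
K(\beta)=\left(\frac{\Gamma\big(\frac{1+\beta}2\big)\,\Gamma\big(1-\frac\beta2\big)}{\sqrt\pi}\right)^{1/(\beta-1)}\quad(\beta\ne1),\qquad K(1)=2.
\]
This is the power mean of order $\beta-1$ of $\tan t$ with respect to $\sin t\,dt$ on $(0,\pi/2)$. So $K$ is continuous and increasing. Also $K(0+)=1$, and $K(\beta)\sim1/(2-\beta)$ as $\beta\to2$.

\begin{theorem}\label{t2}
Let $0<\beta<2$. If $\beta(D)\le\beta$, then for every $R>0$,
\[
\hat\omega_D(R)\le K(\beta)\,\omega_D(R).
\]
For each $\beta$ the constant is best possible. In particular, no constant is valid for all domains with $\beta(D)<2$.
\end{theorem}

The case $\beta=1$ is Karafyllia's theorem on starlike domains.

The necessity in Theorem \ref{t1} refers to all poles. We do not characterize the individual domains for which the inequality holds at the origin alone. Our last result shows that the two problems differ. Recall that $D$ is $\alpha$-spirallike, where $|\alpha|<\pi/2$, if $\re(e^{i\alpha}z\psi'/\psi)>0$ in $\D$. The constant in \eqref{all} is unbounded on spirallike domains, as the complements of logarithmic spirals show.

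\begin{theorem}\label{t3}
If $D$ is $\alpha$-spirallike, then for every $R>0$,
\[
\hat\omega_D(R)\le\frac2\pi\left|\frac{\Gamma\big(\frac12e^{i\alpha}\big)}{\Gamma\big(\frac12+\frac12e^{i\alpha}\big)}\right|^2\omega_D(R)\le2\,\omega_D(R).
\]
\end{theorem}

Thus $2$ is the best constant for the class of all spirallike domains. We do not claim that the first bound is optimal for a fixed $\alpha\ne0$.

Section \ref{s2} contains preliminary results, and Theorem \ref{t1} is proved in Section \ref{s3}. In Section \ref{s4} we study two explicit mappings. In Section \ref{s5} a variational argument reduces Theorem \ref{t2} to these mappings. Theorem \ref{t3} is proved in Section \ref{s6}.

\section{Preliminary results}\label{s2}

We use standard facts on capacity and harmonic measure from \cite{Ra}, and on the behavior of conformal maps at corners from \cite[ch.\ 3]{Pom}. We write $\HH$ for the upper half-plane and $\zeta=\xi+i\eta$ for its points. Given $\beta\in(0,2)$, we always put $\Theta=\pi\beta/2$.

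\subsection{Harmonic measure}

The ``if'' part of the next lemma is the use of the strong Markov property made in \cite{Kar}.

\begin{lemma}\label{point}
Let $C\ge1$. Then \eqref{all} holds if and only if $\omega_D(z,|z|)\ge1/C$ for all $z\in D\setminus\{0\}$.
\end{lemma}

\begin{proof}
For sufficiency, stop $W_t$ when it first meets $\{|z|=R\}$. For necessity, take $R=|z|$ and let $a\to z$ with $|a|<R$. Then $\hat\omega_D(a,R)\to1$.
\end{proof}

\begin{lemma}\label{approx}
If $\hat\omega_{D_r}(R)\le C\omega_{D_r}(R)$ for all $R$ and all $D_r=\psi(r\D)$, $0<r<1$, then $\hat\omega_D(R)\le C\omega_D(R)$ for all $R$.
\end{lemma}

\begin{proof}
The exit times from $D_r$ increase to $\tau_D<\infty$. Hence, for $R'<R$,
\[
\hat\omega_D(R)\le\liminf_{r\to1}\hat\omega_{D_r}(R')\le C\limsup_{r\to1}\omega_{D_r}(R')\le C\omega_D(R').
\]
Now let $R'\uparrow R$.
\end{proof}

\subsection{Logarithmic coordinates and sectors}

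As in \cite{BBM}, we pass to logarithmic coordinates. The relation $e^{i\Phi(\zeta)}=\psi(e^{i\zeta})$ defines a conformal map $\Phi$ of $\HH$ onto $\Omega=\{w:e^{iw}\in D\}$, which we call the \emph{lift} of $\psi$. Circles about $0$ become horizontal lines, larger circles lying lower. Moreover, $\Phi'(\zeta)=z\psi'(z)/\psi(z)$ for $z=e^{i\zeta}$.

Let $\mathcal F$ be the class of holomorphic functions $\Phi$ on $\HH$ with $\Phi'\ne0$ and $|\arg\Phi'|\le\Theta$. They need not be univalent. For a horizontal segment $\sigma=(A,B)$ with $B-A>0$, put
\[
S(\sigma)=\big\{w:\im\big(e^{i\Theta}(w-A)\big)>0,\ \im\big(e^{-i\Theta}(w-B)\big)>0\big\}.
\]
This is a sector, or a strip if $\beta=1$. Its parts above and below $\sigma$ are denoted by $S^+(\sigma)$ and $S^-(\sigma)$. Their angles at $A$ and $B$ are $\pi-\Theta$ and $\Theta$ respectively.

\begin{lemma}\label{nomin}
If $\Phi$ is holomorphic near $\overline\HH$ and $e^{i\alpha}\Phi'$ omits $[0,\infty)$ on $\overline\HH$, then $\im(e^{i\alpha}\Phi)$ has no local minimum relative to $\overline\HH$.
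\end{lemma}

\begin{proof}
At such a point the $\xi$-derivative $\im(e^{i\alpha}\Phi')$ would vanish, and the $\eta$-derivative $\re(e^{i\alpha}\Phi')$ would be nonnegative.
\end{proof}

For $\beta<1$, the next lemma is a version of the known geometric description of strongly starlike domains; see \cite{Su}.

\begin{lemma}\label{lift}
Let $\Phi\in\mathcal F$ and let $\Psi$ be a holomorphic branch of $\Phi^{-1}$ near $\sigma$. Then $\Psi$ continues to $S^+(\sigma)$, with values in $\HH$.
\end{lemma}

\begin{proof}
Suppose first that $\Psi$ is holomorphic near $\overline\sigma$, that $|\arg\Phi'|<\Theta$, and that $\Phi(\zeta)\to\infty$ as $\zeta\to\infty$. Let $S_t$ be the part of $\overline{S^+(\sigma)}$ at height at most $t$ above $\sigma$, and suppose that $\Psi$ has been continued to $S_t$. The gradient of $\im\Psi$ has direction $ie^{i\arg\Phi'}$. At points of $\partial S_t\setminus\overline\sigma$, including corners, all inner normals have directions $ie^{i\alpha}$ with $\Theta\le|\alpha|\le\pi$. So $\im\Psi$ attains its minimum over $S_t$ on $\overline\sigma$. Hence $\Psi(S_t)$ stays in a compact subset of $\HH$ for bounded $t$, and the continuation never stops.

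In general, replace the boundary values of $\arg\Phi'$ by $0$ outside $[-n,n]$. This gives functions $\Phi_n\to\Phi$ such that $|\arg\Phi_n'|<\Theta$ and $\Phi_n'$ has a finite nonzero limit at $\infty$. Near any compact subsegment of $\sigma$ they have, for large $n$, inverse branches converging to $\Psi$. The first part and Vitali's theorem complete the proof.
\end{proof}

\subsection{Caps}

A \emph{cap} of $\Phi$ is a bounded Jordan domain $U\subset\HH$, enclosed by a real interval $I$ (the \emph{base}) and a crosscut $\gamma$ (the \emph{arc}), such that $\im\Phi$ is constant on $\gamma$ and smaller in $U$. As $\gamma$ is traversed from its left endpoint to its right one, $\re\Phi$ increases. Let $Q$ be the union of $\overline U$ and its reflection in $\R$. Put
\[
\ell=2\capa Q,\qquad \rho(U)=\frac{2\ell}{|I|}.
\]
There is a conformal map $F(z)=z+O(1)$ of $\C\setminus[-\ell,\ell]$ onto $\C\setminus Q$, symmetric about $\R$.

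\begin{lemma}\label{red}
Suppose that $\psi$ is univalent near $\overline\D$ and $|\arg(z\psi'/\psi)|<\pi$ on $\overline\D$. Let $C\ge1$. If $\rho(U)\le C$ for every cap of the lift whose arc meets $\R$ transversally, then $\hat\omega_D(R)\le C\omega_D(R)$ for all $R$.
\end{lemma}

\begin{proof}
For $R\le\dist(0,\partial D)$ both measures equal $1$. For larger $R$ we may assume, by left continuity, that the circle is transversal to $\partial D$. Then $\{\im\Phi=-\log R\}$ consists of finitely many crosscuts of $\HH$ and their translates by multiples of $2\pi$. By Lemma \ref{nomin} with $\alpha=\pi$, each is the arc of a cap. These caps are the components of $\{\im\Phi<-\log R\}$. If $U_1,\dots,U_n$ represent them modulo $2\pi$, then $\omega_D(R)=\sum|I_j|/(2\pi)$.

Using $F$, we see that the harmonic measure of $\gamma_j$ in $\HH\setminus\overline{U_j}$ is
\[
\frac{2\ell_j}{\pi}\,\frac{\eta}{|\zeta|^2}\big(1+O(1/|\zeta|)\big),\qquad\zeta\to\infty.
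\]
Summing over $j$ and over the translates, and letting $\zeta\to i\infty$, we get $\hat\omega_D(R)\le\sum2\ell_j/(2\pi)\le C\omega_D(R)$.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s3}

Let $\Phi:\HH\to\Omega$ be the lift of $\psi$, and put $L=-\cot\Theta=\tan\frac{\pi(\beta-1)}2$.

\begin{proof}[Proof that {\rm(ii)} implies {\rm(iii)}]
Let $w_0\notin\Omega$ and $t>0$. The segment $\{w_0-it+x:|x|\le Lt\}$ meets $\C\setminus\Omega$. Otherwise a slightly longer open segment $\sigma$ would lie in $\Omega$, and Lemma \ref{lift} would give $w_0\in S^+(\sigma)\subset\Omega$. Iterating, we obtain a descending polygonal line from $w_0$ whose vertices lie in the closed set $\C\setminus\Omega$. Let the step tend to $0$. The Arzel\`a--Ascoli theorem gives a curve $w_0-it+\phi(t)$ in $\C\setminus\Omega$, where $\phi$ is $L$-Lipschitz and $\phi(0)=0$. This is (iii).
\end{proof}

\begin{proof}[Proof that {\rm(iii)} implies {\rm(i)}]
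Fix $R$ and put $u(w)=\omega_D(e^{iw},R)$. By Lemma \ref{point}, we must show that $u\ge1-\beta/2$ on $\Omega\cap\{\im w=-\log R\}$. If the whole line lies in $\Omega$, then $u\equiv1$. Otherwise let $\sigma$ be a component of this set. After a translation and a dilation of the variable $w=x+iy$, we have $\sigma=(0,\pi)$.

A descending curve as above that starts in $S^+(\sigma)$ would cross $\sigma$. Hence $S^+(\sigma)\subset\Omega$. The component $G$ of $\Omega\cap\{y<0\}$ adjacent to $\sigma$ lies between the curves starting at $0$ and $\pi$. Hence $G\subset S^-(\sigma)$. Consider
\[
v(w)=1-\frac\Theta\pi+\frac1\pi\Arg(\sin x-i\sinh y)=1-\frac\Theta\pi-\frac1\pi\Arg\tan\frac w2,
\]
which is bounded and harmonic in $S(\sigma)$. On the closure of $S^-(\sigma)$ we have $\sin x\ge-L|y|\ge-L\sinh|y|$, and so $v\le1$. On the two lateral sides of $S^+(\sigma)$ we have $\sin x\le Ly\le L\sinh y$, and so $v\le0$. Also $u\ge0$, and $u\to1$ at the points of $\partial G\setminus\overline\sigma$. The maximum principle in $G\cup\sigma\cup S^+(\sigma)$, with exceptional points $0,\pi,\infty$, gives $u\ge v$. On $\sigma$ we have $v=1-\beta/2$.
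\end{proof}

The implication from (i) to (ii) and the necessity of $\beta(D)<2$ both follow from Lemma \ref{point} and the next lemma. This will complete the proof of the theorem.

\begin{lemma}
If $\omega_D(z,|z|)\ge c>0$ for all $z\in D\setminus\{0\}$, then $\beta(D)\le2-2c$.
\end{lemma}

\begin{proof}
\emph{Step 1: the sets $D\cap\{|z|<R\}$ are connected.} The modulus has no local maximum on $\C\setminus D$. Indeed, if $z_0$ were one, then $z=(1+t)z_0\in D$ for small $t>0$, and $\partial D\cap\{|\cdot|>|z_0|\}$ would stay away from $z_0$. Since $z_0$ is a regular boundary point, $\omega_D(z,|z|)$ would tend to $0$ with $t$.

Suppose that $D\cap\{|z|<R\}$ is disconnected. Join two of its components by a simple polygonal path in $D$ transversal to the circle. Some subarc $J$ outside the disk joins two different components of $D\cap\{|z|=R\}$. Let $E$ be the closed Jordan region outside the open disk bounded by $J$ and an arc of the circle. Then $E\setminus D$ is compact, nonempty and disjoint from $J$. A point of largest modulus in it is a local maximum of the excluded kind.

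\emph{Step 2: $\beta(D)\le2$.} Let $g$ be the Green function of $D$ with pole $0$. For $\lambda>0$ put $f=\log|z|-\lambda g$. This function is subharmonic in $D$ and harmonic off $0$. Suppose that $\{f<t\}$ has a component $G$ not containing $0$. Then $G$ is bounded, and the minimum of $f$ on $\overline G$ is attained on $\partial D$, where $g=0$. So $G$ meets $D\cap\{|z|<e^t\}$. By Step 1, this is a connected subset of $\{f<t\}$ containing $0$, a contradiction. Thus all the sets $\{f<t\}$ are connected.

If $f$ had a critical point at level $t$, we could join two of the adjacent sectors of $\{f<t\}$ within this set. We would obtain a Jordan curve in $D$ on which $f\le t$ and which surrounds points where $f>t$. This is impossible. Since $f\circ\psi=\log|\psi|+\lambda\log|z|$, it follows that $z\psi'/\psi$ omits $-\lambda$ for each $\lambda>0$. Hence $\Theta^*:=\pi\beta(D)/2\le\pi$.

\emph{Step 3.} We may assume that $\Theta^*>0$. After reflecting $D$ if necessary, choose $\zeta_n=\xi_n+i\eta_n$ with $\arg\Phi'(\zeta_n)\to\Theta^*$. Harnack's inequality for $\Theta^*-\arg\Phi'$ shows that
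\[
\Phi_n(\zeta):=\frac{\Phi(\xi_n+\eta_n\zeta)-\Phi(\zeta_n)}{\eta_n|\Phi'(\zeta_n)|}\longrightarrow e^{i\Theta^*}(\zeta-i)
\]
locally uniformly in $\HH$. By univalence and the Cauchy--Schwarz inequality,
\[
\int_{-T}^T\int_0^\varepsilon\frac{|\Phi_n'|}{1+|\Phi_n|^2}\,d\eta\,d\xi\le\sqrt{2\pi T\varepsilon}.
\]
So the boundary values converge locally in measure on $\R$. For $z_n=e^{i\Phi(\zeta_n)}$, the number $\omega_D(z_n,|z_n|)$ is the harmonic measure at $i$ of $\{\xi:\im\Phi_n(\xi)\le0\}$. It tends to the harmonic measure of $\{\xi:\xi\sin\Theta^*\le\cos\Theta^*\}$, which is $1-\Theta^*/\pi$. Therefore $c\le1-\beta(D)/2$.
\end{proof}

\section{Two model mappings}\label{s4}

In this section and the next, $\beta\in(0,2)\setminus\{1\}$ is fixed and $K=K(\beta)$.

\subsection{The sector}

Put
\[
\Phi_0(\zeta)=\frac{i(-i\zeta)^{1-\beta}}{1-\beta},\qquad\Phi_0'(\zeta)=(-i\zeta)^{-\beta},\qquad b=\int_{-1}^1(1-t^2)^{-\beta/2}dt.
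\]
The segment $\sigma_0=(\Phi_0(-1),\Phi_0(1))$ is horizontal, and $\Phi_0$ maps $\HH$ conformally onto $S(\sigma_0)$. Let $U_0=\Phi_0^{-1}(S^-(\sigma_0))$, a cap with base $[-1,1]$, and let $Q_0$ be the corresponding compact set. By the Schwarz--Christoffel formula, $|(\Phi_0\circ F)'(z)|=|z^2-\ell^2|^{-\beta/2}$. Hence
\[
b\,\ell^{1-\beta}=|\sigma_0|=\frac{2\cos\Theta}{1-\beta}.
\]
We have $b=\sqrt\pi\,\Gamma(1-\frac\beta2)/\Gamma(\frac{3-\beta}2)$ and $\cos\Theta=\pi/\big(\Gamma(\frac{1-\beta}2)\Gamma(\frac{1+\beta}2)\big)$. It follows that $\ell=K$, that is,
\begin{equation}\label{model}
\rho(U_0)=K,\qquad|\sigma_0|=bK^{1-\beta}.
\end{equation}

\begin{lemma}\label{sharp}
There are domains with $\beta(D)\le\beta$ and radii $R$ for which $\hat\omega_D(R)/\omega_D(R)$ is arbitrarily close to $K$.
\end{lemma}

\begin{proof}
Let
\[
D=\D\cup\{e^{t+i\phi}:0\le t<|\tan\Theta|,\ |\phi|<\phi_0-t\cot\Theta\}.
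\]
If $\beta<1$, take $\phi_0=1$ and let $\log R\uparrow\tan\Theta$. If $\beta>1$, take $\log R=\sqrt{\phi_0}$ and let $\phi_0\downarrow0$. The domain $\Omega$ is a periodic polygon whose tangent angle takes only the values $0,\pm\Theta$. So $\beta(D)\le\beta$. At the level $-\log R$ there is one cap $U$ modulo $2\pi$, and $|I|=2\pi\omega_D(R)\to0$.

Let $\sigma=\Phi(\gamma)$. The domain $\Omega$ contains the part of $S(\sigma)$ in an annulus about the vertex, and the straight sides of this part lie on $\partial\Omega$. The radii of the annulus, divided by $|\sigma|$, tend to $0$ and $\infty$. Compose $\Phi_0$ with the similarity taking $\sigma_0$ to $\sigma$, then with $\Phi^{-1}$, and then with the increasing affine map of $I$ onto $[-1,1]$. By reflection we obtain univalent functions on annuli exhausting $\C\setminus\{0\}$. They fix $\pm1$ and preserve the upper half-plane, so they converge to the identity. Hence $\rho(U)\to K$ and $\operatorname{diam}U\to0$.

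Finally, take $\xi_0\in I$. The variable $\tan\frac{\zeta-\xi_0}2$ identifies $\D$ with $\HH$ and $0$ with $i$. On $Q$ it is asymptotically a similarity of ratio $1/2$. Applying the map $F$ of the image set, we find $\hat\omega_D(R)=(1+o(1))\ell/\pi=(1+o(1))\rho(U)\omega_D(R)$.
\end{proof}

Together with Theorem \ref{t1}, this gives
\begin{equation}\label{Kb}
K\le\frac2{2-\beta}\qquad(1<\beta<2).
\end{equation}

\subsection{Straight caps}

Suppose that near a real point $s$ we have $\Phi'(\zeta)=(-i(\zeta-s))^{-\beta}\sum c_n(\zeta-s)^n$, with $c_n$ real and $c_0>0$. We then always choose the primitive
\begin{equation}\label{prim}
\Phi(\zeta)=\Phi_0(\zeta-s)\sum_{n\ge0}\frac{(1-\beta)c_n}{n+1-\beta}(\zeta-s)^n.
\end{equation}
Taking the $1/(1-\beta)$-th power of the series, we get a conformal germ $\varphi$ at $0$, real and increasing on $\R$, with $\varphi(0)=s$ and $\Phi\circ\varphi=\Phi_0$.

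\begin{lemma}\label{straight}
Let $\Phi\in\mathcal F$ and $x_-<s<x_+$. Suppose that $\arg\Phi'(\xi)=\Theta\sgn(\xi-s)$ on a real neighborhood of $[x_-,x_+]$, and that $\im\Phi(x_-)=\im\Phi(x_+)$. Then for some $r>0$ the germ $\varphi$ extends conformally to a neighborhood of $rQ_0$, with $\varphi(\pm r)=x_\pm$. Thus $U=\varphi(rU_0)$ is a cap with base $[x_-,x_+]$, and $\Phi$ maps it conformally onto $S^-(\sigma)$, where $\sigma=r^{1-\beta}\sigma_0$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lift} to $\varphi\circ\Phi_0^{-1}$ on the segment $\varepsilon^{1-\beta}\sigma_0$, with $\varepsilon$ small. It shows that $\varphi$ extends to a map of $\HH$ into $\HH$. This map is univalent because $\Phi\circ\varphi=\Phi_0$. It continues analytically along $\R$ as long as its values stay in the given neighborhood. Since $\im\Phi$ is strictly monotone on each side of $s$ and $\im\Phi(x_-)=\im\Phi(x_+)$, either $\varphi$ reaches $x_\pm$ at opposite points $\pm r$, or it reaches neither. In the second case reflection would make $\varphi$ entire, univalent and bounded on $\R$, which is impossible.
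\end{proof}

We call the caps given by Lemma \ref{straight} \emph{straight}.

\subsection{A sector with one bent side}

Define $\Phi_1\in\mathcal F$ by
\[
\Phi_1'(\zeta)=(-i\zeta)^{-\beta}(1-\zeta)^\beta.
\]
Then $\arg\Phi_1'$ equals $\Theta$ on $(0,1)$ and $-\Theta$ on the rest of $\R$.

\begin{lemma}\label{bent}
Every straight cap of $\Phi_1$ satisfies $\rho(U)\le K$.
\end{lemma}

\begin{proof}
Here $s=0$ and $x_+<1$. The Schwarz--Christoffel formula gives
\[
(\Phi_1\circ F)'(z)=C(z-z_1)^\beta(z^2-\ell^2)^{-\beta/2},\qquad z_1=F^{-1}(1)>\ell.
\]
At infinity the left side is $e^{-i\Theta}(1-\beta/z+O(z^{-2}))$. So $|C|=1$, $z_1=1$ and $\ell<1$. Using \eqref{model} and integrating the binomial series termwise, we get
\[
b(Kr)^{1-\beta}=|\sigma|=\int_{-\ell}^\ell\frac{(1-z)^\beta\,dz}{(\ell^2-z^2)^{\beta/2}}
=b\,\ell^{1-\beta}\sum_{n\ge0}\binom{\beta/2}{n}\frac{(1-\beta)(-\ell^2)^n}{2n+1-\beta}.
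\]
Define $\Phi_2$ by $\Phi_2'(m)=(-im)^{-\beta}(1-K^2m^2)^{\beta/2}$ and \eqref{prim}. The last identity says that $\Phi_1(x_\pm)=\Phi_0(\pm r)=\Phi_2(\pm\ell/K)$. Euler's beta integral, continued analytically in $\beta$, gives
\[
\Phi_1(1)=e^{i\Theta}\mathrm B(1-\beta,1+\beta),\qquad
\Phi_2(1/K)=\tfrac12e^{i\Theta}K^{\beta-1}\mathrm B\big(\tfrac{1-\beta}2,1+\tfrac\beta2\big).
\]
By the reflection formula, both equal $de^{i\Theta}$, where $d=\pi\beta/\sin\pi\beta$. Hence $\Phi_1(X(m))=\Phi_2(m)$ defines an increasing function $X$ on $[-1/K,1/K]$, analytic in the interior, with $X(0)=0$, $X'(0)=1$ and $X(1/K)=1$. Since $x_\pm=X(\pm\ell/K)$, it remains to prove that
\begin{equation}\label{goal}
X(m)-X(-m)\ge2m,\qquad0<m<1/K.
\end{equation}

\emph{Case 1: $\beta<1$.} The function $\Phi_2$ maps $\HH$ conformally onto the half-plane $\{\im w>d\sin\Theta\}$ with the triangle of vertices $-de^{-i\Theta},0,de^{i\Theta}$ attached. The function $g=e^{i\Theta}\Phi_1$ has derivative $(1-1/\zeta)^\beta$. By reflection, it maps $\C\setminus[0,\infty)$ conformally onto the complement of
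\[
E=\{te^{\pm2i\Theta}+x:0\le t\le d,\ x\ge0\}.
\]
The harmonic function $\im(g(\zeta)-\zeta)$ is bounded. Its boundary values show that it lies in $[0,\pi\beta]$ on $\HH$ and in $[-\pi\beta,0]$ on the lower half-plane.

The set $E$ is disjoint from $e^{i\Theta}\Phi_2(\HH)$. Indeed, the rotated triangle lies in $\{2\Theta<\arg w<\pi\}$, and $\im(e^{-i\Theta}w)\le d\sin\Theta$ on $E$ because $-\sin3\Theta\le\sin\Theta$. So $X=g^{-1}(e^{i\Theta}\Phi_2)$ is holomorphic in $\HH$ and continuous up to $\R$, and $X(m)/m$ is bounded.

For $t>1/K$ we have $\Phi_2(t)=de^{i\Theta}+y$ and $\Phi_2(-t)=-de^{-i\Theta}-y$, with the same $y>0$. Thus $\im g(X(t))=\pi\beta+y\sin\Theta$ and $\im g(X(-t))=-y\sin\Theta$. Consequently,
\[
\im X(t)\ge y\sin\Theta,\qquad\im X(-t)\ge-y\sin\Theta.
\]
The Schwarz integral formula for $X(m)/m$ now gives \eqref{goal}:
\[
\frac{X(m)-X(-m)}{2m}=1+\frac{m^2}\pi\int_{1/K}^\infty\frac{\im X(t)+\im X(-t)}{t^2(t^2-m^2)}\,dt\ge1.
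\]

\emph{Case 2: $\beta>1$.} Put $\delta=2/\beta-1\in(0,1)$ and $k=K\delta$. By \eqref{Kb}, $k\le1+\delta<2$. Write $u=m/\delta$ and $Z(m)=m(1+u)$. Since $Z(m)-Z(-m)=2m$, it suffices to show that $X\ge Z$ for $m>0$ and $X\le Z$ for $m<0$.

In the range $|u|\le1/k$, $u\ge-1/2$, $Z\le1$, consider
\[
\Delta(m)=\frac{\im\Phi_2(m)-\im\Phi_1(Z(m))}{\sin\Theta}.
\]
There the required inequalities amount to $\Delta\ge0$. By \eqref{prim}, $\Delta(m)=O(|m|^{2-\beta})$ as $m\to0$. Direct differentiation gives
\begin{equation}\label{Delta}
\Delta'(m)=\frac{\sgn m}{|m|^\beta}\Big((1-k^2u^2)^{\beta/2}-H(u)^\beta\Big),
\end{equation}
where
\begin{gather*}
H(u)=(1+2u)^{1/\beta}\Big(\frac1{1+u}-\delta u\Big),\qquad H'(u)=-u(1+2u)^{1/\beta-1}q(u),\\
q(u)=\frac1{(1+u)^2}+\frac\delta{1+u}+\delta(3+\delta).
\end{gather*}
Note that $q$ decreases and that $q(0)=(1+\delta)^2+2\delta>k^2$.

Let $u=-t$ with $0<t<1/2$. Then
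\[
(1+\delta)^2\Big(\frac1{1-t}+\delta t\Big)\le(1+\delta)^2(1+2t)+4\delta t\le(1+2t)\,q(-t).
\]
Therefore
\[
-\frac d{dt}\log H(-t)=\frac{t\,q(-t)}{(1-2t)\big(\frac1{1-t}+\delta t\big)}\ge\frac{(1+\delta)^2t}{1-4t^2}\ge\frac{k^2t}{1-k^2t^2}.
\]
So $H(-t)^2\le1-k^2t^2$, and \eqref{Delta} gives $X\le Z$ on $[-\delta/2,0]$. For $m<-\delta/2$ we have $X(m)\le X(-\delta/2)\le Z(-\delta/2)\le Z(m)$.

Now let $u>0$, and let $u_*$ be the positive zero of $H$, at which $Z=1$. On $(0,u_*)$ the function $(1-H^2)'/(2u)=H(u)(1+2u)^{1/\beta-1}q(u)$ strictly decreases from $q(0)$. Hence so does its weighted average $\Xi(u)=(1-H(u)^2)/u^2$. By \eqref{Delta}, $\Delta'$ has the sign of $\Xi-k^2$.

If $u_*\le1/k$, then $\Xi>\Xi(u_*)\ge k^2$ on $(0,u_*)$. This gives $X>Z=1$ at $m=\delta u_*$, which is impossible. So $u_*>1/k$, and hence $Z(1/K)<1=X(1/K)$. Thus on $(0,1/K]$ the function $\Delta$ starts from $0$, first increases and then decreases, and ends with a positive value. It is therefore positive throughout.
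\end{proof}

\section{Proof of Theorem \ref{t2}}\label{s5}

We shall maximize $\rho$ over straight caps. The following lemma controls the sign of the first variation. The double integral in its proof is modelled on the known formula for the derivative of a spectral measure under a rank one perturbation. We parametrize the arc of a cap by $\Phi(\gamma(x))=A+x$, $0\le x\le|\sigma|$.

\begin{lemma}\label{sign}
Let $U$ be a straight cap with base $[-1,1]$, and let $V$ be continuous and strictly increasing on $[0,|\sigma|]$. Put
\[
n(t)=\int_0^{|\sigma|}V(x)\,\im\frac{\gamma(x)}{1-t\gamma(x)}\,dx,\qquad-1<t<1.
\]
Then $n'(t)>0$ at every zero of $n$. So $n$ has at most one zero, and there it changes from negative to positive.
\end{lemma}

\begin{proof}
Let $n(t)=0$. Then $V(x_*)=0$ at an interior point $x_*$. Map the lower half-plane conformally onto $S^-(\sigma)$, sending $m\in(-1,1)$ to $A+x(m)\in\sigma$. Such maps form a one-parameter family, with
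\[
x'(m)=C_\lambda(1-m^2)^{\beta/2-1}(1-\lambda m)^{-\beta},\qquad-1<\lambda<1.
\]
If $x_*$ corresponds to $p$ when $\lambda=0$, then in general it corresponds to $m_*=(p+\lambda)/(1+\lambda p)$. Choose $\lambda=-(2-\beta)p/(2-\beta p^2)$. A computation gives $x''(m_*)=0$. Since $\log x'$ is convex, $x'$ decreases before $m_*$ and increases after it. It follows that $M(m)=V(x(m))x'(m)$ is strictly increasing on $(-1,1)$.

Since $\Phi:U\to S^-(\sigma)$ is conformal, we may regard $f=\zeta/(1-t\zeta)$ as a function of $m$. It is bounded and holomorphic in the lower half-plane, and real on $\R\setminus(-1,1)$. On $(-1,1)$ its imaginary part $Y$ is positive and is $O((1-m^2)^{\beta/2})$. Hence
\[
\re f(m)=f(\infty)+\frac1\pi\,\mathrm{p.v.}\!\int_{-1}^1\frac{Y(m')}{m-m'}\,dm'.
\]
We have $\partial f/\partial t=f^2$ and $\int MY\,dm=n(t)=0$. Therefore
\[
n'(t)=2\int_{-1}^1MY\re f\,dm=\frac1\pi\int_{-1}^1\int_{-1}^1\frac{M(m)-M(m')}{m-m'}\,Y(m)Y(m')\,dm\,dm'>0.
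\]
The symmetrization is justified by truncating the Hilbert transform, since $Y$ is bounded and $MY\in L^{1+\varepsilon}$ for some $\varepsilon>0$.
\end{proof}

\begin{lemma}\label{main}
Every straight cap satisfies $\rho(U)\le K$.
\end{lemma}

\begin{proof}
\emph{Step 1: an extremal cap.} Fix $\varepsilon>0$ and put $J=\{\xi\in\R:|\xi|\ge1+\varepsilon\}$. For a measurable $\theta:J\to[-\Theta,\Theta]$ and $s\in(-1,1)$, define $\Phi\in\mathcal F$ by
\begin{gather*}
\Phi'(\zeta)=(-i(\zeta-s))^{-\beta}e^{\kappa(\zeta)},\\
\kappa(\zeta)=\frac1\pi\int_J\Big(\frac1{\xi-\zeta}-\frac1\xi\Big)\big(\theta(\xi)-\Theta\sgn\xi\big)\,d\xi.
\end{gather*}
Then $\arg\Phi'$ equals $\theta$ on $J$ and $\Theta\sgn(\xi-s)$ off $J$. Call $(\theta,s)$ \emph{admissible} if $\im\Phi(-1)=\im\Phi(1)$. An admissible pair has a straight cap with base $[-1,1]$. Up to affine changes of variable, every straight cap arises in this way for some $\varepsilon$.

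The functions $\theta$ form a weak-$*$ compact set, and weak-$*$ convergence gives locally uniform convergence of $\kappa$ in $\C\setminus J$. By \eqref{prim}, the germs $\varphi$ are defined on a fixed disk about $0$, with derivatives bounded above and below. So $s$ stays away from $\pm1$ for admissible pairs. Otherwise $r$ would tend to $0$, contradicting $\varphi(r)-\varphi(-r)=2$. Hence the admissible pairs form a compact set.

Near $rQ_0$, the map $\varphi$ is obtained by finitely many local inversions of functions with nonzero derivative. So $\varphi$ and $r$ depend continuously on the pair, and they depend smoothly on any parameter on which $s$ and $\kappa$ depend smoothly. In particular $\rho=2\capa\varphi(rQ_0)$ is continuous. Let $(\theta,s)$ maximize it.

\emph{Step 2: the first variation.} Let $\theta_1:J\to[-\Theta,\Theta]$ be measurable and put $\theta_t=\theta+t(\theta_1-\theta)$. Let $\Phi^t$ correspond to $(\theta_t,s(t))$, where $s(0)=s$. If $P(\zeta,\xi)$ is the Poisson kernel of $\HH$, then the derivative of $\arg(\Phi^t)'(\gamma(x))$ at $t=0$ is
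\[
k(x)=\int_JP(\gamma(x),\xi)\,(\theta_1-\theta)(\xi)\,d\xi-2\Theta s'(0)P(\gamma(x),s).
\]
Since $\Phi'd\zeta=dx$ on $\gamma$,
\[
h(x):=\frac d{dt}\Big|_{t=0}\im\big(\Phi^t(\gamma(x))-\Phi^t(-1)\big)=\int_0^xk(x')\,dx'.
\]
The coefficient of $s'(0)$ in $h(|\sigma|)$ is nonzero. By the implicit function theorem, we can choose a smooth $s(t)$ so that the pairs remain admissible for small $t\ge0$. Then $h(0)=h(|\sigma|)=0$.

By Step 1, the new compact set $Q^t$ is the image of $Q$ under a map $\zeta+tv(\zeta)+O(t^2)$. This map is conformal near $Q$, is symmetric about $\R$, and fixes $\pm1$. It carries $\gamma$ to the new arc, so $\im(v\Phi')=-h$ on $\gamma$.

We now derive the part of Hadamard's variational formula that we need. Let $\mu$ be the equilibrium measure of $Q$, with density $\mu'(x)$ on $\gamma$, and put $G(\zeta)=\int(\zeta-\zeta')^{-1}d\mu(\zeta')$. Transporting $\mu$ to $Q^t$ gives
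\[
\log\capa Q^t\ge\log\capa Q+t\Lambda+O(t^2),
\]
where
\[
\Lambda=\iint\frac{v(\zeta)-v(\zeta')}{\zeta-\zeta'}\,d\mu(\zeta)\,d\mu(\zeta')=\frac1{2\pi i}\oint vG^2\,d\zeta
\]
and the contour surrounds $Q$. The exterior angle of $Q$ at $\pm1$ is $(2-\beta)\pi<2\pi$. So $G=O(|\zeta\mp1|^{-\nu})$ for some $\nu<1/2$. Thus $\mu'^2$ is integrable, and the contour may be shrunk to $\partial Q$. On $\gamma$ we have $G=-2\pi i\mu'\Phi'$. Using the symmetry and integrating by parts, we obtain
\[
\Lambda=-4\pi\int_0^{|\sigma|}h\,\mu'^2\,dx=\int_0^{|\sigma|}Vk\,dx,\qquad V(x)=V(0)+4\pi\int_0^x\mu'^2,
\]
where $V(0)$ is arbitrary. Choose it so that $N(\xi)=\int V(x)P(\gamma(x),\xi)\,dx$ vanishes at $\xi=s$. Maximality then gives
\[
\Lambda=\int_JN(\theta_1-\theta)\,d\xi\le0
\]
for every $\theta_1$. Hence $\theta=\Theta\sgn N$ almost everywhere on $J\cap\{N\ne0\}$.

\emph{Step 3: the form of the extremal.} We have $N(\xi)=n(1/\xi)/(\pi\xi^2)$ on $J$, and $V$ is strictly increasing. By Lemma \ref{sign}, there is $t_0$ with $|t_0|\le1/(1+\varepsilon)$ such that $\theta(\xi)=\Theta\sgn(1/\xi-t_0)$ almost everywhere on $J$. Thus
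\[
\Phi'(\zeta)=(-i(\zeta-s))^{-\beta}(1-t_0\zeta)^\beta.
\]
If $t_0=0$, the cap is $U_0$ and $\rho=K$. Otherwise affine changes of variable, and a reflection if $t_0<0$, turn $\Phi$ into $\Phi_1$. Then $\rho\le K$ by Lemma \ref{bent}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The case $\beta=1$ is \cite[Theorem 1.2]{Kar}. For $\beta\ne1$, sharpness is Lemma \ref{sharp}. To prove the inequality we may assume, by Lemma \ref{approx}, that $\psi$ is univalent near $\overline\D$ and that its lift satisfies $|\arg\Phi'|<\Theta$ on $\overline\HH$. By Lemma \ref{red}, it suffices to show that $\rho(U)\le K$ for a cap whose arc is transversal to $\R$. Let $\sigma=(A,B)=\Phi(\gamma)$. Lemma \ref{nomin} with $\alpha=\pm\Theta$ shows that $\Phi(U)\subset S^-(\sigma)$.

Glue a separate copy of $S^-(\sigma)$ to $\Phi(\HH\setminus U)$ along $\sigma$. The result is a simply connected surface spread over the plane, with piecewise analytic border, which contains $\Omega$. Uniformizing it, we get a locally univalent $\Phi^*$ on $\HH$ and a conformal embedding $\iota:\HH\to\HH$ with $\Phi^*\circ\iota=\Phi$. By reflection, $\iota$ extends across $(\R\cup\{\infty\})\setminus I$. We normalize it by $\iota(\zeta)=\zeta+O(1)$ at $\infty$.

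The function $\arg\Phi^{*\prime}$ is bounded, and its boundary values are the tangent angles of the border. On the old part of the border they are the values of $\arg\Phi'$. At $A$ the angle jumps from a value in $(-\Theta,0)$ to $-\Theta$. At $B$ it jumps from $\Theta$ to a value in $(0,\Theta)$. On the two new sides it equals $-\Theta$ and $\Theta$. Hence $\Phi^*\in\mathcal F$.

Let $U^*$ be the cap of $\Phi^*$ corresponding to $S^-(\sigma)$, with base $I^*$ and compact set $Q^*$. Since $\iota$ maps $\C\setminus Q$ conformally onto $\C\setminus Q^*$, we have $\capa Q^*=\capa Q$. By the maximum principle, the harmonic measure of $I^*$ at $\iota(\zeta)$ is at most that of $I$ at $\zeta$. Letting $\zeta\to i\infty$ gives $|I^*|\le|I|$. So $\rho(U)\le\rho(U^*)$.

The caps of $\Phi^*$ inside $U^*$ at slightly lower levels are straight. Their bases increase to the interior of $I^*$, and their capacities tend to $\capa Q^*$. Lemma \ref{main} therefore gives $\rho(U^*)\le K$.
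\end{proof}

\section{Proof of Theorem \ref{t3}}\label{s6}

We bound the length of the arc of a cap by means of an auxiliary function. Put
\[
c=\frac12\left|\frac{\Gamma\big(\frac12e^{i\alpha}\big)}{\Gamma\big(\frac12+\frac12e^{i\alpha}\big)}\right|^2,\qquad T=\Big[\alpha-\frac\pi2,\alpha+\frac\pi2\Big].
\]

\begin{lemma}\label{cal}
We have $c\le\pi/2$, and there is a smooth function $f$ on $T$ with $f'>0$ such that
\begin{equation}\label{ode}
f'(\tau)\cos(\tau-\alpha)-f(\tau)\sin\tau=c\cos\tau-1.
\end{equation}
\end{lemma}

\begin{proof}
For $\alpha=0$ we have $c=\pi/2$. By Euler's product for $\Gamma$,
\[
\frac{2c}\pi=\prod_{n\ge1}\frac{p_n(\alpha)}{p_n(0)},\qquad p_n(\alpha)=\frac{|2n-1+e^{i\alpha}|^2}{|2n+e^{i\alpha}|^2}.
\]
Since $|j+e^{i\alpha}|^2=j(j+1/j+2\cos\alpha)$, each $p_n$ increases with $\cos\alpha$. Hence $c\le\pi/2$.

Let $y(\tau)=(\cos(\tau-\alpha))^{\cos\alpha}e^{-(\tau-\alpha)\sin\alpha}$, so that $y'/y=-\sin\tau/\cos(\tau-\alpha)$. Put $d\nu=y\,d\tau/\cos(\tau-\alpha)$. We use Cauchy's beta integral
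\[
\int_{-\pi/2}^{\pi/2}(\cos t)^{p+q-2}e^{i(p-q)t}\,dt=\frac{\pi\,\Gamma(p+q-1)}{2^{p+q-2}\,\Gamma(p)\Gamma(q)},\qquad\re(p+q)>1,
\]
first with $p=\bar q=(1+e^{i\alpha})/2$, and then with $p=1+e^{i\alpha}/2$, $q=e^{-i\alpha}/2$. It gives $\int_Td\nu=c\int_T\cos\tau\,d\nu$. In particular $c>1$. The function
\[
f(\tau)=\frac1{y(\tau)}\int_{\alpha-\pi/2}^\tau(c\cos t-1)\,d\nu(t)
\]
solves \eqref{ode}. It is analytic at both ends of $T$, because the integral over all of $T$ vanishes.

Suppose that $\tau$ is a zero of $f'$ or an endpoint of $T$. Then $f\sin\tau=1-c\cos\tau$, so $\tau\ne0$. Differentiating \eqref{ode} gives, at such a point,
\[
f''\cos(\tau-\alpha)-f'\big(\sin(\tau-\alpha)+\sin\tau\big)=\frac{\cos\tau-c}{\sin\tau}.
\]
Thus $f'>0$ at both endpoints, and $\tau f''(\tau)<0$ at each zero of $f'$. If $f'$ had zeros, the largest would then be negative and the smallest positive, which is absurd.
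\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
The domains $\psi(r\D)$ are also $\alpha$-spirallike. By Lemmas \ref{approx} and \ref{red}, it suffices to show that $\rho(U)\le4c/\pi$ for the caps of their lifts. The tangent angle of the arc $\gamma$ is $\tau=-\arg\Phi'\in T$. The Schwarz--Pick lemma for $e^{i\alpha}\Phi'$ gives $\eta|\Phi''/\Phi'|\le\cos(\tau-\alpha)$. With $s$ denoting arc length on $\gamma$, Lemma \ref{cal} yields
\[
\frac d{ds}\big(\eta f(\tau)\big)=f\sin\tau+f'\,\eta\frac{d\tau}{ds}\ge f\sin\tau-f'\cos(\tau-\alpha)=1-c\cos\tau.
\]
Since $\eta=0$ at both ends of $\gamma$, integration gives $\operatorname{length}\gamma\le c|I|$. The classical inequality $2\pi\capa Q\le\operatorname{length}\partial Q$ now shows that $\rho(U)\le4c/\pi\le2$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Bet} D. Betsakos, \emph{Geometric theorems and problems for harmonic measure}, Rocky Mountain J. Math. \textbf{31} (2001), 773--795.

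\bibitem{BBM} M. Boudabra, A. Buttigieg and G. Markowsky, \emph{A collection of results relating the geometry of plane domains and the exit time of planar Brownian motion}, arXiv:2107.10985.

\bibitem{BK} D.A. Brannan and W.E. Kirwan, \emph{On some classes of bounded univalent functions}, J. London Math. Soc. (2) \textbf{1} (1969), 431--443.

\bibitem{Fi} C.H. FitzGerald, \emph{Conformal mappings onto $\omega$-swirly domains}, Pacific J. Math. \textbf{37} (1971), no.\ 3.

\bibitem{Kar} C. Karafyllia, \emph{On a property of harmonic measure on simply connected domains}, arXiv:1909.00026.

\bibitem{PC} P. Poggi-Corradini, \emph{Geometric models, iteration and composition operators}, Ph.D. Thesis, University of Washington, 1996.

\bibitem{Pom} C. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer-Verlag, Berlin, 1992.

\bibitem{Ra} T. Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, Cambridge, 1995.

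\bibitem{Su} T. Sugawa, \emph{Quasiconformal extension of strongly spirallike functions}, arXiv:1101.3831.

\end{thebibliography}
\end{document}
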